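\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Convex submanifolds of de Sitter and anti-de Sitter space]{Convex Submanifolds of de Sitter and Anti-de Sitter Space Contract to Round Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mean curvature flow contracts every closed spacelike-convex submanifold of codimension two in de Sitter space to a round point. The same holds in anti-de Sitter space under a Ricci-type condition, and both results allow any number of time directions.
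\end{abstract}

\maketitle

\section{Introduction}

This article concerns closed spacelike submanifolds whose normal spaces have exactly one spacelike direction. The leading example is a submanifold of codimension two in a spacetime. We prove that in the curved space forms, suitably convex submanifolds of this kind flow by mean curvature to round points.

For hypersurfaces this is due to Huisken in Euclidean space \cite{Hu84} and the sphere \cite{Hu86}. In hyperbolic space Andrews and Chen \cite{AC} proved it assuming positive Ricci curvature. In higher Riemannian codimension the known theorems need much stronger pinching \cite{AB,Ba,LXYZ}. For indefinite normal bundles the best result is that of Andrews and Zhou \cite{AZ}, who introduced spacelike-convexity. In a flat pseudo-Euclidean background they obtained pinching and noncollapsing estimates and convergence to a round point. Related work on curves \cite{HM,VZ} also has a flat background. To our knowledge the curved case has remained open.

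Fix $n\geq2$, $m\geq0$ and $c=\pm1$. Let $V=\R^{n+2,m}$ if $c=1$ and $V=\R^{n+1,m+1}$ if $c=-1$, the second index counting timelike directions. Then
\[ Q_c=\{X\in V:\ip XX=c\} \]
has signature $(n+1,m)$ and constant curvature $c$. For $m=1$ it is de Sitter or anti-de Sitter spacetime. A spacelike immersion $M^n\to Q_c$ is \emph{spacelike-convex} if its second fundamental form $A$ satisfies $\ip{A(v,v)}{A(v,v)}>0$ for all tangent vectors $v\neq0$. We write $H=\operatorname{tr}A$, and $|\xi|=\ip\xi\xi^{1/2}$ when $\ip\xi\xi\geq0$.

\begin{theorem}\label{thm:main}
Let $X_0:M^n\to Q_c$ be a spacelike-convex immersion of a closed connected manifold. If $c=-1$, assume also that every unit tangent vector $v$ satisfies
\begin{equation}\label{eq:hyp}
\ip{A(v,v)}{H-A(v,v)}+|A(v,v)|\,|H-A(v,v)|>2(n-1).
\end{equation}
Then the mean curvature flow of $X_0$ has a unique smooth spacelike solution $X$ on a finite maximal interval $[0,T)$. As $t\to T$ it converges uniformly to a point $q\in Q_c$, and $(X-q)/\sqrt{2n(T-t)}$ converges in $C^\infty$ to a diffeomorphism onto the unit sphere of a spacelike $(n+1)$-dimensional subspace of $T_qQ_c$.
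\end{theorem}

When $m=0$, condition \eqref{eq:hyp} is positivity of the Ricci curvature, so the theorem contains the Andrews--Chen theorem for convex hypersurfaces. For every $m$ it is implied by horospherical convexity, $|A(v,v)|>1$. Equality holds in \eqref{eq:hyp} on tubes about a geodesic in a totally geodesic $\mathbb H^{n+1}$, and these collapse onto their axes.

Two difficulties have to be overcome. First, the isotropy group is noncompact, so bounds on invariant curvature quantities do not by themselves stop the tangent planes from becoming null. As in \cite{AZ}, we control this by noncollapsing estimates, which go back to Andrews \cite{An}; see also \cite{AL,Br}. Second, in negative curvature the usual exterior noncollapsing constant deteriorates with time \cite{AHLW}, and can reach zero. We therefore use a shifted barrier, which is effective where the curvature is large, together with an elliptic estimate where it is small. Throughout, the normal curvature is kept exactly, and the signature gives it a favourable sign.

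The estimates also classify ancient solutions when $c=1$, extending the result of Huisken and Sinestrari \cite{HS} for convex hypersurfaces of the sphere.

\begin{theorem}\label{thm:ancient}
A closed connected spacelike-convex solution in $Q_1$ defined on $(-\infty,T)$ is a shrinking round sphere in a totally geodesic $\mathbb S^{n+1}$.
\end{theorem}

\section{Notation and preliminary results}

We use the canonical space-time connections of \cite{AB} on the tangent bundle and on the normal bundle $N$ in $Q_c$, and put $\square=\partial_t-\Delta$. As a map into $V$, a solution satisfies $\nabla^2X=A-cgX$ and $\square X=ncX$. Short-time existence and uniqueness follow as usual from DeTurck's trick. In an orthonormal tangent frame,
\begin{align}
(\nabla_t-\Delta)A_{ij}&=\ip{A_{ij}}{A_{pq}}A_{pq}+\ip{A_{iq}}{A_{qp}}A_{pj}+\ip{A_{jq}}{A_{qp}}A_{pi}\notag\\
&\quad-2\ip{A_{ip}}{A_{jq}}A_{pq}+c(2Hg_{ij}-nA_{ij}),\label{eq:A}\\
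(\nabla_t-\Delta)H&=\ip H{A_{pq}}A_{pq}+ncH.\label{eq:H}
\end{align}
The derivation in \cite{AB,Ba} does not use the signature of $N$.

Each $N_x$ has signature $(1,m)$. When $H$ is spacelike we set $\nu=H/|H|$ and let $\C=\C_x$ be the closed nappe of $\{\xi\in N_x:\ip\xi\xi\geq0\}$ containing $H$. We write $\xi\preceq\eta$ if $\eta-\xi\in\C$. Spacelike-convexity means that $A(v,v)$ lies in the interior of $\C$ for $v\neq0$. We shall use three elementary facts.
\begin{enumerate}
\item[(C1)] $\xi\in\C$ if and only if $\ip\xi u\geq0$ for all $u\in\C$. In that case $\ip\xi u\geq|\xi||u|$.
\item[(C2)] If $\xi,u\in\C$, $u\neq0$ and $\ip\xi u=0$, then $\xi=\mu u$ with $\mu\geq0$.
\item[(C3)] If $0\neq u\in\C$, then $N_x\cap u^\perp$ is negative semidefinite.
\end{enumerate}
For $u\in\C$ and a unit tangent vector $v$ we put
\[ h=\ip Au,\qquad \theta=\ip Hu,\qquad a=h(v,v),\qquad S=h_{ij}A_{ij}. \]
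Thus $\ip Su=|h|^2$. Let $h_1\leq\dots\leq h_n$ be the eigenvalues of $h$.

Let $\xi,\eta$ be interior to $\C$ and let $u\in\C$ be a unit vector. Applying (C1) to $\xi$ and $2\ip\eta uu-\eta$ gives $2\ip\xi u\ip\eta u\geq\ip\xi\eta+|\xi||\eta|$, with equality when $u$ bisects $\xi$ and $\eta$. With $c_-=\max(-c,0)$, the hypotheses of Theorem \ref{thm:main} therefore give
\begin{equation}\label{eq:hyp2}
a(\theta-a)>(n-1)c_-|u|^2\quad\text{for all $v$ and all }0\neq u\in\C
\end{equation}
at $t=0$. Taking $u=\nu$ and $a=h_1\leq\theta/n$, we see that $\lambda_0:=\min_{t=0}|H|>nc_-$.

From now on $X$ is the maximal solution in Theorem \ref{thm:main}. Constants $C$ depend only on $X_0$.

\begin{lemma}\label{lem:H}
The vector $H$ stays spacelike, $\min_M|H|$ is nondecreasing, and $T-t\leq C(\min_M|H|)^{-2}$.
\end{lemma}

\begin{proof}
At a positive spatial minimum of $\ip HH$, each $\nabla_iH$ is orthogonal to $H$, so $\ip{\nabla_iH}{\nabla_iH}\leq0$. By \eqref{eq:H}, at such a point
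\[ \partial_t|H|^2\geq\tfrac2n|H|^2(|H|^2+n^2c)\geq C^{-1}|H|^4 \]
as long as $|H|\geq\lambda_0$. The claims follow.
\end{proof}

\section{Evolution of curvature in a normal direction}

Whenever we differentiate at a point $(x,t)$, we extend $u$ and $v$ by parallel transport, radially in space and then in time. This preserves $\C$ and $|u|$, and $\nabla$, $\Delta$ and $\nabla_t$ of the extensions vanish at $(x,t)$.

\begin{lemma}\label{lem:one}
Let $0\neq u\in\C_x$, let $e_i$ be an orthonormal eigenbasis of $h$, and take $v=e_1$. Then
\[ \square\theta=\ip SH+nc\theta,\qquad \square a\geq\ip S{A_{11}}+c(2\theta-na). \]
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:H}. Pairing \eqref{eq:A} with $u$ gives
\[ \square a=\ip S{A_{11}}-2\sum_{j>1}(h_j-h_1)\ip{A_{1j}}{A_{1j}}+c(2\theta-na). \]
The sum is the contribution of the normal curvature. For $j>1$ we have $\ip{A_{1j}}u=0$, so $\ip{A_{1j}}{A_{1j}}\leq0$ by (C3).
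\end{proof}

There is a similar formula for pairs of points. Write $X=X(x,t)$, $Y=X(y,t)$ and
\[ z=Y-X,\qquad \rho=\tfrac12\ip zz=c-\ip XY. \]
Where $\rho>0$, let $\kappa(x,y)\in N_x$ be $1/\rho$ times the $N_x$-component of $z$. If $z^T$ denotes the component in $T_xM$, then
\begin{equation}\label{eq:z}
z=-c\rho X+z^T+\rho\kappa,\qquad 2\rho=|z^T|^2+\rho^2(c+\ip\kappa\kappa).
\end{equation}

\begin{lemma}\label{lem:two}
Let $0\neq u\in\C_x$ and $\Psi=\beta(t)\theta+\gamma$ with $\gamma$ constant, and put $Z=\ip Yu-\Psi\rho$. Suppose that $\rho>0$ and that $Z$ and its spatial derivatives vanish at $(x,y,t)$. Then there is a degenerate elliptic operator $L$ on $M\times M$, without lower order terms, such that at this point
\begin{equation}\label{eq:two}
\begin{split}
(\partial_t-L)Z&=\rho\big(\ip S{\kappa-\beta H}+2c(1-n\beta)\theta-nc\gamma-\dot\beta\theta\big)\\
&\quad+\frac2\rho\sum_i(h_i-\Psi)\ip Y{e_i}^2 .
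\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $f_j$ be an orthonormal frame at $y$ and put $Y_i=\ip Y{e_i}$. With $w=u+\Psi X$ we have $Z=\ip Yw-c\Psi$. The first order conditions are
\begin{equation}\label{eq:first}
\ip{f_j}w=0,\qquad \rho\,\nabla_i\Psi=(\Psi-h_i)Y_i.
\end{equation}
The reflection $R\xi=\xi-\ip\xi zz/\rho$ satisfies $RX=Y$ and $Ru=w-\Psi Y$. By \eqref{eq:first},
\[ \partial_{x_i}\partial_{y_j}Z=(\Psi-h_i)P_{ij},\qquad P_{ij}=\ip{e_i}{Rf_j}. \]
The orthonormal vectors $Rf_j$ are orthogonal to $X$ and to $u$. By (C3) their normal components span a negative semidefinite space, so $P^TP\geq I$. Hence
\[ L=\Delta_x+\Delta_y+2\sum_{i,j}(P^{-1})_{ji}\,\partial_{x_i}\partial_{y_j} \]
is degenerate elliptic. Its mixed terms contribute $2(n\Psi-\theta)$ to $LZ$.

The motion of $Y$ contributes $\square_yZ=nc\ip Yw=n\Psi$. As a map into $V$, the field $u$ satisfies
\[ \partial_tu=-\nabla\theta-c\theta X,\qquad \Delta u=-\nabla\theta-S+c\theta X. \]
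Also $\nabla_i\rho=-Y_i$ and $\square_x\rho=-n+nc\rho$. Therefore
\begin{align*}
\square_x\ip Yu&=\rho\ip S\kappa-2\theta+2c\theta\rho,\\
\square_x(\Psi\rho)&=\rho\,\square\Psi+\Psi(nc\rho-n)+2\textstyle\sum_iY_i\nabla_i\Psi.
\end{align*}
Adding these contributions and using \eqref{eq:first} and the formula for $\square\theta$ gives \eqref{eq:two}.
\end{proof}

\section{Preservation of curvature pinching}

We first show that a quantitative form of \eqref{eq:hyp2} persists. By compactness there is $0<\e<(n-1)/n^2$ such that
\[ F:=a(\theta-a)-\e\theta^2-(n-1)c_-|u|^2 \]
is positive at $t=0$ for all $x$, all $v$ and all $0\neq u\in\C$.

\begin{proposition}\label{prop:pinch}
$F$ remains positive. In particular $\e H\preceq A(v,v)\preceq H$ for all unit vectors $v$ and all $t<T$.
\end{proposition}

\begin{proof}
We have $\theta>0$ by Lemma \ref{lem:H}, so $F\geq0$ implies $\e\theta\leq a\leq\theta$. Suppose that $F$ first vanishes at $(x,t,v,u)$. On $[h_1,h_n]$ the function $a(\theta-a)$ is least at $a=h_1$, so we may take $v=e_1$. Put
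\[ p=\theta-2a\geq0,\qquad q=a-2\e\theta,\qquad \xi=pA_{11}+qH. \]
The gradient of $F$ in $u$ is $\xi-2(n-1)c_-u$. It lies in $\C$ because $u$ minimises $F$ over $\C$, and it is orthogonal to $u$ by homogeneity. So (C2) gives $\xi=\mu u$ with $\mu\geq2(n-1)c_-$.

The quadratic form $f(a,\theta)=a(\theta-a)-\e\theta^2$ is indefinite, and it is nonnegative at $(a,\theta)\neq0$. The condition $\nabla_iF=0$ says that $(\nabla_ia,\nabla_i\theta)$ is $f$-orthogonal to $(a,\theta)$. Hence $f(\nabla_ia,\nabla_i\theta)\leq0$, and Lemma \ref{lem:one} yields
\[ \square F\geq p\,\square a+q\,\square\theta\geq\mu|h|^2+2c\big((\theta-a)^2+(n-1)a^2-n\e\theta^2\big). \]
By the Cauchy--Schwarz inequality,
\[ \tfrac{n-1}n\theta^2\leq(\theta-a)^2+(n-1)a^2\leq(n-1)|h|^2. \]
The left inequality when $c=1$, and the right one when $c=-1$, give $\square F>0$. This is impossible at a first zero.
\end{proof}

Define the pinching ratios
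\[ \phi(x,t)=\min_{v,\ 0\neq u\in\C}a/\theta\in(0,1/n],\qquad \alpha(t)=\min_M\phi(\cdot,t). \]
If $(v,u)$ attains $\phi(x,t)$, then $A_{11}-\phi H=\mu u$ with $\mu\geq0$, by (C2). Lemma \ref{lem:one} then gives
\begin{equation}\label{eq:ratio}
\square\frac a\theta\geq\frac{\mu|h|^2}\theta+2c(1-n\phi)+2\Big\langle\frac{\nabla\theta}\theta,\nabla\frac a\theta\Big\rangle .
\end{equation}
The maximum principle shows, for any closed spacelike-convex solution, that
\begin{equation}\label{eq:mono}
e^{2nct}(1-n\alpha(t))\ \text{ is nonincreasing.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
By \eqref{eq:mono}, $1-n\alpha(t)\leq e^{-2n(t-s)}$ for all $s<t$. So $\alpha=1/n$ and $A=Hg/n$. The Codazzi equation gives $\nabla H=0$. The positive definite space $\R X\oplus TM\oplus\R H$ is then constant in space and time, and the solution is an umbilic hypersurface of its unit sphere.
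\end{proof}

\section{Noncollapsing}

We begin by passing from local to global convexity. The next lemma is an analogue of the theorem of do Carmo and Warner \cite{dCW}.

\begin{lemma}\label{lem:global}
Let $X:M^n\to Q_c$ be closed, connected and spacelike-convex. Then $\ip{X(y)}u>0$ whenever $0\neq u\in\C_x$ and $y\neq x$.
\end{lemma}

\begin{proof}
At a critical zero of $\ip Xu$ the vector $u$ is normal, so the Hessian is definite. The zero set $\Gamma$ is thus a hypersurface together with isolated points.

Consider $E=\R u\oplus E'$, where $E'\subset u^\perp$ is a positive definite $n$-plane; one such plane is $T_xM$. For $y\in\Gamma$, the functional $\ip{X(y)}\cdot$ is nonzero on $u^\perp$, so the condition $X(y)\perp E'$ has codimension $n$. For generic $E'$, therefore, no $X(y)$ is orthogonal to $E$. Let $G(y)$ be the ray of $\ip{X(y)}\cdot|_E$ in the $n$-sphere of rays of $E^*$.

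The corank of $G$ at $y$ is $\dim(E\cap N_y)$. This is at most one, since $E$ is positive semidefinite, and it equals one at $x$. At a singular point $y$ choose $0\neq\omega\in E\cap\C_y$. Then $\ip X\omega$ has a nondegenerate minimum at $y$. By the Morse lemma with parameters, in an affine chart of the sphere and suitable coordinates on $M$,
\[ G(\zeta,s)=(\zeta,\psi(\zeta)+s^2),\qquad D^2\psi>0. \]
So $G$ folds along a nonempty closed hypersurface.

Cut $M$ along this hypersurface. On each piece $G$ induces a metric of curvature one with nonempty, strictly convex boundary. Such a piece is mapped homeomorphically onto a strictly convex body in an open hemisphere. Indeed, any two interior points are joined by a minimising geodesic in the interior, and this geodesic has length at most $\pi$.

As $n\geq2$, each piece has connected boundary. Hence there are exactly two pieces, and they have the same image. The great sphere defined by $u$ supports this body locally at the boundary point $G(x)$. It therefore meets the body only at $G(x)$, whose only preimage is $x$.
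\end{proof}

The lemma applies at every time, by Proposition \ref{prop:pinch}. For $y\neq x$ it says that the normal component of $z$ is interior to $\C_x$, so $2\rho-c\rho^2>0$. Since $M\setminus\{x\}$ is connected, $\rho>0$ off the diagonal, and $\rho<2$ if $c=1$. Moreover
\[ \partial_t\rho=-\ip{H(x)}Y-\ip X{H(y)}\leq0. \]
Thus $\rho\leq\rho_0:=\max_{t=0}\rho$, where $\rho_0<2$ if $c=1$.

Compactify the complement of the diagonal in $M\times M$ by attaching the unit tangent bundle. Then $\kappa$ extends continuously, with boundary values $A(v,v)$, and is everywhere interior to $\C$.

\begin{proposition}\label{prop:noncoll}
There are constants $\beta,B>0$ such that $\beta H(x)\preceq\kappa(x,y)\preceq BH(x)$ for all $x\neq y$ and $t<T$.
\end{proposition}

\begin{proof}
\emph{The upper bound.} Let $b(t)=b_0e^{2nt}$, with $b_0>1$ so large that $bH-\kappa$ is interior to $\C$ at $t=0$. Suppose it first reaches $\partial\C$ at $(x,y,t)$. Then $x\neq y$, because $A(v,v)\preceq H$. By (C2), $bH-\kappa=\mu u$ for some $\mu\geq0$ and some $0\neq u\in\C$ orthogonal to $bH-\kappa$.

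With $\Psi=b\theta$, the function $Z$ has a first zero maximum at this point, and $h_i\leq\Psi$. By \eqref{eq:two},
\[ 0\leq\rho^{-1}(\partial_t-L)Z\leq2(nb-1)\theta-\dot b\theta=-2\theta, \]
a contradiction. Since $T<\infty$, we may take $B=b(T)$.

\emph{A lower bound at each time.} We claim that $|\kappa|\geq\kappa_0$, where
\[ \kappa_0=\min\{1,\ \e\lambda_0,\ (2/\rho_0-c)^{1/2}\}>0. \]
On the boundary we have $|A(v,v)|\geq\e\lambda_0$. Suppose that $|\kappa|$ has a minimum $\Psi<\e\lambda_0$ at a pair $x\neq y$, and take $u=\kappa/|\kappa|$. By (C1), $\ip Yu-\Psi\rho$ is nonnegative and vanishes at this pair. Differentiating in $x$ gives $(\Psi-h_i)\ip Y{e_i}=0$. As $h_i\geq\e\lambda_0>\Psi$, we get $z^T=0$. Now \eqref{eq:z} gives $|\kappa|^2=2/\rho-c$, which proves the claim.

Write $\kappa=p\nu+q\tau$, with $q\geq0$ and $\tau\perp\nu$ a unit timelike vector (the second term is absent if $m=0$). The upper bound gives $p+q\leq B|H|$, so $p-q\geq\kappa_0^2/(B|H|)$. Since $\kappa\succeq(p-q)\nu$, every unit $u\in\C$ satisfies
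\begin{equation}\label{eq:low}
\ip\kappa u\geq\frac{\kappa_0}2+\frac{\kappa_0^2}{2B|H|^2}\,\theta .
\end{equation}

\emph{The lower bound.} Choose
\[ \gamma=\frac{\kappa_0}4,\qquad K=\max\Big\{\frac{2n}\gamma,\ \max_{t=0}|H|\Big\},\qquad \beta=\min\Big\{\frac\e2,\ \frac{\kappa_0^2}{2BK^2}\Big\}. \]
We show that $\kappa-\beta H$ stays in the open set $U=\{\xi\in\C:|\xi|>\gamma\}$. By \eqref{eq:low} this is true wherever $|H(x)|\leq K$, and in particular at $t=0$. It is also true on the boundary, because for unit $u\in\C$
\begin{equation}\label{eq:hbig}
h_1\geq\e\theta>\beta\theta+\gamma.
\end{equation}

At a first exit from $U$ we thus have $x\neq y$, $|H(x)|>K$ and $\kappa-\beta H=\gamma u$ for a unit $u\in\C$. With $\Psi=\beta\theta+\gamma$, the function $Z$ has a first zero minimum there. By \eqref{eq:two} and \eqref{eq:hbig},
\[ 0\geq\gamma|h|^2+2c(1-n\beta)\theta-nc\gamma. \]
The right side is at least $\gamma\theta^2/n-2\theta$ if $c=-1$, and at least $\gamma(\theta^2/n-n)$ if $c=1$. Both are positive, because $\theta\geq|H|>K$. This contradiction completes the proof.
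\end{proof}

\section{Improvement of curvature pinching}

At each point $x$ of a time slice there is an orthogonal splitting
\[ V=\R X\oplus T_xM\oplus\R\nu\oplus(N_x\cap\nu^\perp). \]
Reversing the sign of the metric on the negative summands defines a Euclidean norm $\|\cdot\|_x$ on $V$. For $\xi\in\C_x$ we have $\ip\xi\nu\leq\|\xi\|_x\leq\sqrt2\ip\xi\nu$. In particular $\|A\|_x\leq C|H|$. Noncollapsing allows us to compare these norms at different points.

\begin{lemma}\label{lem:frames}
For all $x,y$ in the same time slice,
\[ \|X(y)-X(x)\|_x\leq C/|H(x)|,\qquad |H(x)|\leq C|H(y)|,\qquad \|\cdot\|_x\leq C\|\cdot\|_y. \]
\end{lemma}

\begin{proof}
Put $\lambda=|H(x)|\geq\lambda_0$. Proposition \ref{prop:noncoll} gives $|\kappa|\geq\beta\lambda$ and $\|\kappa\|_x\leq C\lambda$. From \eqref{eq:z} we get $\rho\beta^2\lambda^2\leq2+\rho_0$, and the first inequality follows. Consequently $\rho\leq C\lambda^{-2}$ for every pair of points in the slice.

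By \eqref{eq:z} there is $s_0>0$ such that $\rho\leq|z^T|^2\leq3\rho$ whenever $\rho\leq s_0^2\lambda^{-2}$. Let $r\leq s_0/\lambda$. On the set $\{\rho(x,\cdot)<r^2\}$ the map $z^T$ vanishes only at $x$, where it is a local diffeomorphism. On the boundary of this set $|z^T|\geq r$. Degree theory modulo two then shows:
\begin{itemize}
\item[($*$)] every vector of length $r$ in $T_xM$ equals $z^T$ for some point with $r^2/3\leq\rho\leq r^2$.
\end{itemize}
Applying ($*$) at $y$ gives $|H(y)|^{-2}\leq C\lambda^{-2}$. This is the second inequality.

Next let $\omega\in\C_y$ with $\|\omega\|_y=1$. By Proposition \ref{prop:noncoll} at $y$, we have $0\leq\ip X\omega\leq C/\lambda$ on all of $M$. Decompose $\omega=\omega_0X(x)+\omega^T+\omega^\perp$ at $x$. Then $|\omega_0|\leq C$, and for every chord $z$ from $x$,
\[ \big|\ip{z^T}{\omega^T}+\rho\ip\kappa{\omega^\perp}\big|\leq C/\lambda. \]
We use ($*$) twice. First take $r=s/\lambda$ with $s\leq s_0$ and $z^T$ parallel to $\omega^T$. Then take $r=s_0/\lambda$. This gives
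\[ |\omega^T|\leq C/s+Cs\|\omega\|_x,\qquad |\ip\kappa{\omega^\perp}|\leq C\lambda(1+|\omega^T|), \]
the second for a particular chord.

Since $\ip\omega\omega\geq0$, the vector $\omega^\perp$ lies within distance $|\omega^T|+|\omega_0|$ of $\C_x\cup-\C_x$. As $\kappa\succeq\beta H$, it follows that
\[ |\ip\kappa{\omega^\perp}|\geq\tfrac12\beta\lambda\|\omega^\perp\|_x-C\lambda(1+|\omega^T|). \]
Hence $\|\omega\|_x\leq C(1+|\omega^T|)\leq C/s+Cs\|\omega\|_x$. Choosing $s$ small, we obtain $\|\omega\|_x\leq C$.

Thus $X(y)$ and any orthonormal basis of $N_y$ containing $\nu(y)$ are bounded in $\|\cdot\|_x$. So is the orthogonal projection $\Pi$ onto $T_yM$. Let $J$ be the involution of $V$ with $\|\xi\|_x^2=\ip\xi{J\xi}$. For a unit vector $f\in T_yM$,
\[ \|f\|_x^2=\ip f{\Pi Jf}\leq|\Pi Jf|\leq\|\Pi Jf\|_x\leq C\|f\|_x. \]
This bounds the remaining frame vectors and proves the third inequality.
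\end{proof}

From here on we write $\tau=T-t$. Norms $\|\cdot\|$ of normal-valued tensors are taken at their own base points.

\begin{proposition}\label{prop:reg}
We have $C^{-1}\leq\tau|H|^2\leq C$, and $\|\nabla^jA\|\leq C_j|H|^{j+1}$ for $t\geq T/2$. There is $\delta>0$ such that, for each $t_0$, the norms $\|\cdot\|_x$ at all points and all times in $[t_0,t_0+\delta(T-t_0)]$ are uniformly equivalent.
\end{proposition}

\begin{proof}
Fix $(x,t_0)$, put $\lambda=|H(x,t_0)|$, and keep the norm $\|\cdot\|_x$ on $V$ fixed. Let $D$ denote covariant differentiation of $V$-valued tensors, with the trivial connection on $V$.

The curvature tensor and $\partial_tg$ are quadratic in $D^2X$, up to constant terms. Differentiating $\square X=ncX$ therefore gives
\[ (D_t-\Delta)D^jX=1*D^jX+\sum D^pX*D^qX*D^rX\qquad(j\geq1). \]
The sum is over $p+q+r=j+4$ with $p,q\geq2$ and $r\geq1$, and $*$ denotes contraction with $g$ and the metric of $V$.

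At time $t_0$, Lemma \ref{lem:frames} gives $\|DX\|_x\leq C$ and $\|D^2X\|_x\leq C\lambda$ on all of $M$. The fixed norm is parallel, so the usual argument applies. The maximum principle preserves these bounds, up to a factor two, for a time $C^{-1}\lambda^{-2}$. Bernstein's method then gives
\[ \|D^{j+2}X\|_x\leq C_j\lambda(t-t_0)^{-j/2} \]
on the same interval. The flow remains a smooth spacelike immersion there, so $T-t_0\geq C^{-1}\lambda^{-2}$.

The opposite inequality follows from Lemmas \ref{lem:H} and \ref{lem:frames}. These lemmas also give $|H|\geq\lambda/C$ on the interval, so $\nu$ stays bounded in the fixed norm. The remaining claims follow.
\end{proof}

Given $(x_k,t_k)$ with $t_k\to T$, move the adapted frame at this point to a fixed frame by an isometry of $V$, and rescale parabolically by $(T-t_k)^{-1/2}$. By Proposition \ref{prop:reg}, a subsequence converges smoothly, in the pointed sense, on a time interval $[-\delta',0]$. The limit is a connected spacelike-convex mean curvature flow in the flat space $\R^{n+1,m}$. We call it a \emph{limit flow}.

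\begin{proposition}\label{prop:alpha}
$\alpha(t)\to1/n$ as $t\to T$.
\end{proposition}

\begin{proof}
By \eqref{eq:mono} and Proposition \ref{prop:pinch}, $\alpha(t)$ has a limit $\alpha_*>0$. Choose $x_k$ with $\phi(x_k,t_k)=\alpha(t_k)$. On the limit flow we have $\phi\geq\alpha_*$, with equality at the base point.

Inequality \eqref{eq:ratio} holds on the limit flow with $c=0$. It shows that $\phi$ is a viscosity supersolution of $\square\phi=-C|\nabla\phi|$. By the strong maximum principle, $\phi\equiv\alpha_*$. Then \eqref{eq:ratio} forces $\mu=0$ at interior times. So the form $W=A-\alpha_*Hg$, which satisfies $W(w,w)\in\C$ for all $w$, has a nontrivial kernel at every point.

We now follow Hamilton \cite{Ha}. Let $v$ be a unit vector in this kernel, let $u$ be interior to $\C$, and put $b=\ip Wu\geq0$. Lemma \ref{lem:one} gives $(\square b)(v,v)\geq0$. Extend $v$ with arbitrary first derivatives $\nabla_iv=w_i$. Since $b(v,v)$ has an interior zero minimum,
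\[ 0\leq(\square b)(v,v)\leq\sum_i\big(4(\nabla_ib)(v,w_i)+2b(w_i,w_i)\big). \]
The $w_i$ and $u$ are arbitrary, so $(\nabla W)(v,\cdot)=0$. The kernel is therefore a parallel distribution on the open set where its dimension is least.

If a unit vector $w$ were orthogonal to the kernel there, the plane spanned by $v$ and $w$ would have zero curvature. But the Gauss equation gives its curvature as $\alpha_*\ip H{A(w,w)}>0$. Hence $W=0$ on this set, and taking the trace gives $\alpha_*=1/n$.
\end{proof}

We also need a rate of decay, to prevent the limiting plane from drifting away under boosts. Let $\Ao=A-Hg/n$.

\begin{proposition}\label{prop:decay}
For each $j\geq0$ there is $\sigma_j>0$ such that, for $t\geq T/2$,
\[ \|\nabla^j\Ao\|+|H|^{-1}\|\nabla^{j+1}H\|\leq C_j\tau^{\sigma_j}|H|^{j+1}. \]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:alpha}, every limit flow is totally umbilic. It has parallel mean curvature by the Codazzi equation, so its slices are round spheres. As $t\to T$, therefore,
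\[ \|\Ao\|=o(|H|),\qquad \|\nabla\nu\|=o(|H|),\qquad \|\nabla_t\nu\|=o(|H|^2). \]
Also $\partial_t|H|^2=(2/n+o(1))|H|^4$, so $\tau|H|^2\to n/2$.

The normal bundle of a round sphere has a parallel frame, and the sphere has no nonzero parallel tracefree symmetric $2$-tensor. By compactness there is $\eta>0$ such that at late times
\[ \int\|\nabla\Ao\|^2\geq\frac\eta\tau\int\|\Ao\|^2. \]
Equation \eqref{eq:A} gives
\[ (\nabla_t-\Delta)\Ao=\tfrac1n\ip\Ao HH+O\big((1+\|\Ao\|^2)\|\Ao\|\big). \]
On $N$ we have $\|\xi\|^2=2\ip\xi\nu^2-\ip\xi\xi$, so differentiating the norm produces only the small terms $\nabla\nu$ and $\nabla_t\nu$. The volume element evolves by the factor $-|H|^2$. Hence
\[ \frac d{dt}\int\|\Ao\|^2\leq-(2-o(1))\int\|\nabla\Ao\|^2+\frac{1-n/2+o(1)}\tau\int\|\Ao\|^2. \]

The scale-invariant quantity $\mathcal E=\tau^{1-n/2}\int\|\Ao\|^2$ thus satisfies $\dot{\mathcal E}\leq-\eta\,\mathcal E/\tau$ at late times, and $\mathcal E\leq C\tau^\eta$. Interpolation with Proposition \ref{prop:reg} gives the bounds on $\Ao$. The Codazzi identity $\frac{n-1}n\nabla H=\operatorname{div}\Ao$ gives those on $H$.
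\end{proof}

\section{Convergence to a round point}

It remains to integrate the decay estimates in time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:decay} and \eqref{eq:H}, there is $\sigma\in(0,1/2]$ such that
\[ |H|^2=\frac n{2\tau}(1+O(\tau^\sigma)),\qquad \|\nabla H\|+\|\nabla_t\nu\|\leq C\tau^{\sigma-1}. \]
Fix $x\in M$ and consider the orthonormal frame $(X,e_i,\nu,\xi_l)$ of $V$, transported in time by
\[ \nabla_te_i=0,\qquad \nabla_t\xi_l=-\ip{\xi_l}{\nabla_t\nu}\nu. \]
It satisfies a linear ordinary differential equation whose coefficients are components of $H$, $\nabla H$ and $\nabla_t\nu$ in this frame. These are bounded by the integrable function $C\tau^{\sigma-1}$. So the frames stay bounded in a fixed norm on $V$ and converge uniformly. In particular $\nu\to\nu_T$. By Lemma \ref{lem:frames}, $X$ converges to a single point $q$.

Put $\tilde X=(X-q)/\sqrt{2n\tau}$. Since $q-X=\int_t^T|H|\nu\,dt'$, we have $\tilde X\to-\nu_T$ uniformly. The induced metric $\tilde g=g/(2n\tau)$ satisfies
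\[ \partial_t\tilde g=\frac1{2n\tau}\Big(\frac g\tau-2\ip HA\Big). \]
By Proposition \ref{prop:decay}, the right side and all its covariant derivatives have integrable $\tilde g$-norms. So $\tilde g$ converges smoothly to a Riemannian metric. Proposition \ref{prop:reg} now bounds $\tilde X$ in every $C^j$ norm, and $\tilde X$ converges smoothly to a spacelike immersion.

Since $\ip{X-q}q=O(\tau)$, the limit lies in $q^\perp=T_qQ_c$. It is totally umbilic, with parallel mean curvature vector $n\nu_T$ and position vector $-\nu_T$. It therefore covers the unit sphere of a spacelike $(n+1)$-dimensional subspace. As $n\geq2$, this covering is a diffeomorphism.
\end{proof}

\end{document}
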